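# A First-Order Proof of the SUSY Correspondence for Quasinormal Modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leung, Maassen van den Brink, Suen, Wong and Young showed that supersymmetry (SUSY) between finitely supported potentials preserves the outgoing-wave spectrum, except that one state may move to the opposite frequency. They also showed that it preserves the generalized inner product and the Jordan blocks. These results are given a shorter proof here. The left-outgoing solutions of the two partners are the components of one first-order system. Read at one endpoint, this system displays both Wronskians with the exceptional factors already separated. Its Taylor coefficients give the action of SUSY on every Jordan block, including exceptional blocks of any size. The inner product is preserved because a product of outgoing waves is outgoing.

## I. INTRODUCTION

### A. Outline

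In one dimension, SUSY pairs the two Hamiltonians obtained by multiplying two first-order operators in opposite orders [1]. Leung *et al.* [2] determined what this pairing does to open systems, whose modes obey the outgoing-wave condition (OWC). This paper reproves their result.

The partners are

$$H=A^\dagger A-K^2,\qquad \tilde H=AA^\dagger-K^2,\qquad A=\partial_x+W,\qquad A^\dagger=-\partial_x+W. \tag{1.1}$$

Here $K>0$, and the real function $W$ equals a constant $W_\pm$ for $\pm x\ge a$, with $|W_\pm|=K$. Both potentials $W^2\mp W'-K^2$ therefore vanish outside $I=[-a,a]$. The generator is $\Phi=\exp(-\int W)$, and the type of the transformation is

$$\chi=\frac{W_+-W_-}{2K}\in\{1,0,-1\}.$$

For $\chi=\pm1$, put $\Omega=i\chi K$.

Section I B defines the Wronskian $J$, the order $n(\omega)$ to which it vanishes at $\omega$, the outgoing space $\Gamma$ with its bilinear map, the evolution operator $\mathcal H$ and its generalized eigenspaces $\Gamma_\omega$. Tildes refer to $\tilde H$. The operators $\mathcal A,\mathcal A^\dagger$ apply $A,A^\dagger$ to both components of a state. The theorem has three parts.

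**(a) Counting.** *The entire functions $J,\tilde J$ do not vanish identically, and*

$$(\omega-i\chi K)\,\tilde J(\omega)=(\omega+i\chi K)\,J(\omega). \tag{1.2}$$

*Hence $\Delta=n-\tilde n$ vanishes for $\omega\ne\pm iK$, and $\Delta(iK)=-\Delta(-iK)=\chi$.*

**(b) Orthonormality.** *For all $\boldsymbol\psi,\boldsymbol\phi\in\Gamma$,*

$$(\mathcal A\boldsymbol\psi,\boldsymbol\phi)=(\boldsymbol\psi,\mathcal A^\dagger\boldsymbol\phi). \tag{1.3}$$

*The map $\mathcal A$ multiplies the generalized norm of an eigenstate by $\omega^2+K^2$. On the sum of the $\Gamma_\omega$ with $\omega\neq\pm iK$, the normalized map $\mathcal A(\mathcal A^\dagger\mathcal A)^{-1/2}$ preserves the bilinear map.*

**(c) Jordan blocks.** *On $\Gamma_\omega$, the operator $\mathcal H$ is a single Jordan block of size $n(\omega)$. The map $\mathcal A$ sends $\Gamma_\omega$ into $\tilde\Gamma_\omega$ and intertwines $\mathcal H$ with $\tilde{\mathcal H}$. It is bijective, with two exceptions when $\chi=\pm1$: at $\Omega$ it is onto with a one-dimensional kernel, and at $-\Omega$ it is injective with an image of codimension one.*

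In Ref. [2], Eq. (1.2) comes from expanding the Wronskian of two transformed solutions. The shortest earlier argument I know applies the SUSY operator to plane waves and compares transmission amplitudes [3,4]; for the removal of a bound state, see already Ref. [5]. Recent treatments use a determinant identity [6], or relate the partner Wronskians in order to study a Dirac operator [7].

The route taken here is to construct the two partner solutions simultaneously. The first-order (Dirac) form of SUSY used for this is classical [3]. In the massless case $K=0$, it has been used to obtain Schrödinger Jost solutions and resonances [8]. The construction of Jordan chains from frequency derivatives is also standard, and is given for open systems in Ref. [9]. What this paper contributes is the arrangement: with a suitable splitting of $\omega^2+K^2$, both (1.2) and the action on all blocks can be read from the system itself.

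Section II proves (a), and Sections III and IV prove (b) and (c). Section V gives an example, and Section VI compares the proofs.

### B. Quasinormal modes

The definitions are those of Ref. [2]. The only regularity required is that $W$ be bounded, measurable and continuous at $\pm a$. Steps and interior delta functions in the potentials are thus allowed. The expression $H\phi$ is defined when $\phi$ and $A\phi$ are absolutely continuous, and similarly for $\tilde H$.

A state is a pair $\boldsymbol\psi=(\psi^1,\psi^2)$, representing a wave and its time derivative. Both components are absolutely continuous on $I$, and $\psi^1$ is differentiable at the endpoints. The Klein–Gordon equation reads $i\partial_t\boldsymbol\psi=\mathcal H\boldsymbol\psi$, with

$$\mathcal H\boldsymbol\psi=i\,(\psi^2,\,-H\psi^1).$$

The space $\Gamma$, which is the same for both partners, consists of the states satisfying the OWC

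$$B_\pm\boldsymbol\psi\equiv\partial_x\psi^1(\pm a)\pm\psi^2(\pm a)=0. \tag{1.4}$$

The symmetric bilinear map is

$$(\boldsymbol\psi,\boldsymbol\phi)=i\int_{-a}^a(\psi^1\phi^2+\psi^2\phi^1)\,dx+i\sum_\pm(\psi^1\phi^1)(\pm a), \tag{1.5}$$

and $(\boldsymbol\psi,\boldsymbol\psi)$ is the generalized norm. A state lies in $\Gamma_\omega$ if the vectors $(\mathcal H-\omega)^m\boldsymbol\psi$, $m\ge0$, all lie in $\Gamma$ and vanish for large $m$. The eigenstates are the normal and quasinormal modes.

Let $f(\omega,x)$ solve $Hf=\omega^2f$ with $f(-a)=1$ and $f'(-a)=-i\omega$. Its Wronskian with the solution having $g(a)=1$ and $g'(a)=i\omega$ is

$$J(\omega)=f'(\omega,a)-i\omega f(\omega,a). \tag{1.6}$$

In terms of $\mathbf f=(f,-i\omega f)$, these definitions say

$$\mathcal H\mathbf f=\omega\mathbf f,\qquad B_-\mathbf f=0,\qquad B_+\mathbf f=J(\omega). \tag{1.7}$$

One standard fact about differential equations is used [10]. Consider a linear first-order system on $I$ whose coefficients are polynomials in $\omega$, bounded and measurable in $x$. For each fixed initial value it has a unique absolutely continuous solution. This solution is entire in $\omega$, and the system may be differentiated in $\omega$. Uniqueness for $Hf=\omega^2f$ follows by considering the pair $(f,Af)$.

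## II. FORMALISM

### A. One system for both partners

Split $\omega^2+K^2=\alpha\beta$, where

$$\alpha=W_--i\omega,\qquad \beta=W_-+i\omega,$$

and solve

$$u'=\alpha v-Wu,\qquad v'=Wv-\beta u,\qquad u(-a)=v(-a)=1. \tag{2.1}$$

These equations state that $Au=\alpha v$ and $A^\dagger v=\beta u$. By (1.1), $Hu=\omega^2u$ and $\tilde Hv=\omega^2v$.

### B. Boundary conditions

At $x=-a$, the system reads $u'=v'=-i\omega$. Hence $u=f$ and $v=\tilde f$, and for every complex $\omega$,

$$\mathcal A\mathbf f=\alpha\tilde{\mathbf f},\qquad \mathcal A^\dagger\tilde{\mathbf f}=\beta\mathbf f. \tag{2.2}$$

At $x=a$, by (1.6), it reads

$$J=\alpha v-(W_++i\omega)u,\qquad \tilde J=(W_+-i\omega)v-\beta u.$$

Writing $d(\omega)=u(a)+v(a)$, we see that

$$\begin{aligned}
W_+&=W_-: & J&=\alpha v(a)-\beta u(a)=\tilde J,\\
W_+&=-W_-: & J&=\alpha\,d,\qquad \tilde J=-\beta\,d .
\end{aligned} \tag{2.3}$$

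The first line is the case $\chi=0$. In the second, $W_-=-\chi K$, so $\alpha=-i(\omega-\Omega)$ and $-\beta=-i(\omega+\Omega)$. This proves (1.2).

### C. Generator

It remains to check that the Wronskians are not identically zero. In terms of $\Phi>0$, the system is

$$(u/\Phi)'=\alpha v/\Phi,\qquad(\Phi v)'=-\beta\Phi u. \tag{2.4}$$

At $\omega=iK$, the numbers $\alpha$ and $-\beta$ are $0$ and $2K$ in some order. One of $u/\Phi$ and $\Phi v$ is then a positive constant, and the other increases from a positive value. Hence $d(iK)>0$, and $J(iK)>0$ if $\chi=0$. Comparing orders of zeros in (2.3) completes the proof of (a). ∎

Equation (2.4) also identifies the exceptional states: $f\propto\Phi$ where $\alpha=0$, and $\tilde f\propto1/\Phi$ where $\beta=0$. In particular, for $\chi=0$, Eq. (2.3) shows that neither partner has a mode at $\pm iK$.

## III. ORTHONORMALITY

### A. Products of outgoing waves

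The product rule gives

$$(Ap)\,q-p\,(A^\dagger q)=(pq)'. \tag{3.1}$$

Apply this to all the terms of (1.5), including the surface terms:

$$(\mathcal A\boldsymbol\psi,\boldsymbol\phi)-(\boldsymbol\psi,\mathcal A^\dagger\boldsymbol\phi)
=i\sum_\pm\Big[(\psi^1\phi^1)'\pm(\psi^1\phi^2+\psi^2\phi^1)\Big]_{x=\pm a}.$$

The bracket is $\partial_x\pm\partial_t$ applied to the product of the two waves. It equals $\phi^1B_\pm\boldsymbol\psi+\psi^1B_\pm\boldsymbol\phi$, which is zero. This proves (1.3).

Consequently, whenever $\boldsymbol\psi$ and $\mathcal A\boldsymbol\phi$ lie in $\Gamma$,

$$(\mathcal A\boldsymbol\psi,\mathcal A\boldsymbol\phi)=(\boldsymbol\psi,\mathcal A^\dagger\mathcal A\boldsymbol\phi),\qquad \mathcal A^\dagger\mathcal A=\mathcal H^2+K^2. \tag{3.2}$$

An eigenstate is a multiple of $\mathbf f$ at a zero of $J$. There $B_+\mathcal A\mathbf f=\alpha\tilde J=0$ by (2.2) and (2.3), so $\mathcal A\mathbf f\in\Gamma$ and

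$$(\mathcal A\mathbf f,\mathcal A\mathbf f)=(\omega^2+K^2)\,(\mathbf f,\mathbf f). \tag{3.3}$$

### B. Symmetry of the evolution

Normalization on whole blocks uses the known symmetry of $\mathcal H$ [2,9], whose proof is included for completeness. Take $p=\phi^1$ and $q=A\psi^1$ in (3.1), and use $B_\pm\boldsymbol\psi=0$. This gives

$$(\mathcal H\boldsymbol\psi,\boldsymbol\phi)=\int_{-a}^a\big[(A\psi^1)(A\phi^1)-K^2\psi^1\phi^1-\psi^2\phi^2\big]dx-\big[W\psi^1\phi^1\big]_{-a}^{a}. \tag{3.4}$$

The right side is symmetric in the two states. Every polynomial in $\mathcal H$ is therefore symmetric on the sum of the $\Gamma_\omega$.

## IV. JORDAN BLOCKS

### A. Taylor coefficients

Fix $\omega_0$, and put $M=n(\omega_0)$ and $N=\mathcal H-\omega_0$. Expand $\mathbf f=\sum_k\mathbf f_k(\omega-\omega_0)^k$, with $\mathbf f_k=0$ for $k<0$. By (1.7),

$$N\mathbf f_k=\mathbf f_{k-1},\qquad B_-\mathbf f_k=0,\qquad B_+\mathbf f_k=J^{(k)}(\omega_0)/k!\,. \tag{4.1}$$

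Thus $\mathbf f_0,\dots,\mathbf f_{M-1}$ form a Jordan chain in $\Gamma_{\omega_0}$. They are independent because $\mathbf f_0\ne0$.

To see that they span, take $\boldsymbol\psi\in\Gamma_{\omega_0}$ and induct on the least $m$ with $N^m\boldsymbol\psi=0$. The induction hypothesis gives $N\boldsymbol\psi=\sum_{k=1}^Mc_k\mathbf f_{k-1}$. Then $\boldsymbol\psi-\sum_{k=1}^Mc_k\mathbf f_k$ is annihilated by $N$ and $B_-$, so by uniqueness it equals $c_0\mathbf f_0$. Applying $B_+$ gives $c_M=0$, as required. The same argument applies to the partner, which is obtained by reversing the sign of $W$.

Now take Taylor coefficients in (2.2), with $\alpha_0,\beta_0$ the values at $\omega_0$:

$$\mathcal A\mathbf f_k=\alpha_0\tilde{\mathbf f}_k-i\tilde{\mathbf f}_{k-1},\qquad
\mathcal A^\dagger\tilde{\mathbf f}_k=\beta_0\mathbf f_k+i\mathbf f_{k-1}. \tag{4.2}$$

These maps commute with lowering the index, so they intertwine the evolutions. For $\omega_0\ne\pm iK$, the two blocks have equal size and $\alpha_0\ne0$, so $\mathcal A$ is triangular and invertible. For $\chi=0$ this covers all blocks, by Section II C.

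### B. Exceptional frequencies

Let $\chi=\pm1$. At $\omega_0=\Omega$, we have $\alpha_0=0$, and the partner block has size $M-1$. By (4.2), $\mathcal A$ maps onto that block, with kernel spanned by the generator state $\mathbf f_0$.

At $\omega_0=-\Omega$, we have $\alpha_0=2i\Omega\ne0$, and the partner block has size $M+1$. Here $\mathcal A$ is injective, with image spanned by $\tilde{\mathbf f}_0,\dots,\tilde{\mathbf f}_{M-1}$. This proves (c). ∎

The normalization of the enlarged block follows as well. The vector $\mathcal A\mathbf f_M$ completes the image to the whole partner block, although $\mathbf f_M$ itself is not outgoing. At this frequency $\mathcal A^\dagger\mathcal A=N^2-2\Omega N$, so

$$\mathcal A^\dagger(\mathcal A\mathbf f_M)=-2\Omega\,\mathbf f_{M-1}+\mathbf f_{M-2}. \tag{4.3}$$

For $M\ge1$, symmetry gives $(\mathbf f_0,\mathbf f_{M-2})=(N\mathbf f_0,\mathbf f_{M-1})=0$. Then (3.2) yields

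$$(\mathcal A\mathbf f_0,\mathcal A\mathbf f_M)=-2\Omega\,(\mathbf f_0,\mathbf f_{M-1}). \tag{4.4}$$

For $M=1$, Eqs. (4.3) and (4.4) are the state-doubling formulas of Ref. [2], where larger $M$ is not worked out.

### C. Normalized transformation

Near each eigenfrequency other than $\pm iK$, choose a branch of $(\omega^2+K^2)^{-1/2}$. On the corresponding block, define $S=(\mathcal A^\dagger\mathcal A)^{-1/2}$ by substituting $\mathcal H$ into the Taylor series of that branch. The series terminates because $N$ is nilpotent.

On any finite sum of blocks, $S$ is a single polynomial in $\mathcal H$, by Hermite interpolation. It is therefore symmetric. By (c), Eq. (3.2) applies, and

$$(\mathcal AS\boldsymbol\psi,\mathcal AS\boldsymbol\phi)=(\boldsymbol\psi,S(\mathcal H^2+K^2)S\boldsymbol\phi)=(\boldsymbol\psi,\boldsymbol\phi).$$

This completes the proof of (b). ∎

## V. EXAMPLE

Let $0<b<a$, with $W=0$ for $|x|<b$ and $W=K\operatorname{sign}x$ for $|x|>b$. Then $\chi=1$. Both potentials are square wells of depth $K^2$, with delta functions at the edges. These have strength $-K$ for $H$ and $+K$ for $\tilde H$.

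By (2.1), $u+v$ is proportional to $e^{-i\omega x}$ on each side of the well. Inside, it oscillates with wavenumber $q=\sqrt{\omega^2+K^2}$ and starts with logarithmic derivative $-i\omega$. Hence

$$d(\omega)=2e^{-2i\omega(a-b)}\Big[\cos2qb-\frac{i\omega}{q}\sin2qb\Big].$$

The zeros of $d$ are the common spectrum. In addition, $H$ has one state at $iK$ and $\tilde H$ has one at $-iK$.

At $\omega=-iK$ the bracket equals $1-2Kb$. When $2Kb=1$, its derivative there is $-i/(3K)$, so the zero is simple. At that frequency $H$ then has a simple quasinormal mode, and $\tilde H$ has a block of size two.

## VI. DISCUSSION

### A. Comparison with earlier proofs

Reference [2] makes separate calculations for the norm of an eigenstate, for adjointness, for the transformed Wronskian and for state doubling. Here all four follow from (2.1) and (3.1). No second derivative is expanded, $W$ is never differentiated, and the right-outgoing solution is never transformed. The identities relating norms to $dJ/d\omega$ and $d^2J/d\omega^2$, which Ref. [2] imports from other work, are not needed. Adjointness does not even use the values $W_\pm$.

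The plane-wave argument [3,4] is already brief, and for (1.2) alone the saving over it is modest. That argument decomposes a solution into $e^{\pm i\omega x}$, which fails at $\omega=0$. It then transforms the solution and divides by a factor that vanishes at an exceptional frequency. Finally, the transmission amplitude must be converted to $J$ and the identity extended to the omitted points. Section II replaces these steps by reading one system at its two endpoints, with no division and no excluded frequency.

The larger saving is in the theorem as a whole. A relation between amplitudes does not by itself give the bilinear map or the action on Jordan chains. Equation (2.2) holds at the exceptional frequencies too, so one Taylor expansion handles all blocks. For normalizable states of complex potentials, an index theorem for Jordan cells is given in Ref. [11].

### B. Total-transmission modes

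For waves outgoing on the left and incoming on the right, the relevant function is $J_{\rm R}=f'(a)+i\omega f(a)$. Reading (2.1) at $x=a$ again gives

$$\begin{aligned}
\chi&=\pm1: & J_{\rm R}&=\alpha v+\beta u=-\tilde J_{\rm R},\\
\chi&=0: & J_{\rm R}&=\alpha(v-u),\qquad \tilde J_{\rm R}=\beta(v-u).
\end{aligned}$$

The two types of transformation thus exchange roles, as remarked in Ref. [2].

### C. Scope

Finite support is the standing hypothesis of Ref. [2]. Potentials with tails are only previewed there and are not treated here. As in that paper, the normalized map is defined through the mode decomposition, and no claim is made about convergence of infinite mode sums.
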